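\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathrm{A}}\def\Sy{\mathrm{S}}\def\D{\mathrm{D}}\def\M{\mathrm{M}}\def\G{\mathrm{G}}
\def\Pa{\mathrm{P}}\def\N{\mathrm{N}}\def\GO{\mathrm{O}}\def\F{\mathrm{F}_{20}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}
\def\GaL{\mathrm{\Gamma L}}\def\PGaL{\mathrm{P\Gamma L}}\def\AGL{\mathrm{AGL}}\def\AGaL{\mathrm{A\Gamma L}}
\def\Sp{\mathrm{Sp}}\def\PSp{\mathrm{PSp}}\def\PGSp{\mathrm{PGSp}}
\def\GU{\mathrm{GU}}\def\SU{\mathrm{SU}}\def\PSU{\mathrm{PSU}}\def\POm{\mathrm{P\Omega}}
\def\GF{\mathrm{GF}}\def\Tr{\mathrm{Tr}}\def\Nor{\mathbf{N}}\def\C{\mathbf{C}}\def\bfO{\mathbf{O}}\def\calO{\mathcal{O}}
\def\le{\leqslant}\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Factorizations with a solvable factor]{Factorizations of almost simple groups with a solvable factor: a short proof}
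\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the Li--Xia classification of factorizations of almost simple groups with a solvable factor. It uses no induction and no new computer calculation. It also shows that one factorization, of $\Omega_{10}^+(2)$, must be added to the classification.
\end{abstract}
\keywords{factorizations; almost simple groups; solvable groups}
\maketitle

\section{Introduction}

We reprove the main theorem of Li and Xia \cite{LX} (Theorem~\ref{main}). Apart from the Singer cycles, all its infinite families of classical groups come from one geometric fact (Proposition~\ref{points}):
\begin{quote}
\emph{With one small exception, a solvable group that is transitive on an orbit of nonsingular points fixes a maximal totally singular subspace and is transitive on its points.}
\end{quote}

\subsection{Factorizations of almost simple groups}

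Let $G$ be a finite almost simple group with socle $L$. A factorization $G=HK$ is \emph{nontrivial} if neither factor contains $L$. We call it \emph{reduced} if moreover $HL=KL=G$. Every nontrivial factorization comes from a reduced one with the same $H\cap L$ and $K\cap L$ (Lemma~\ref{reduced}).

Hering, Liebeck and Saxl \cite{HLS} determined the factorizations of the exceptional groups of Lie type. Liebeck, Praeger and Saxl \cite{LPS} determined those of the alternating groups, and all maximal factorizations. Giudici \cite{Giu} treated the sporadic groups, and Kazarin \cite{Kaz} found the socles that admit two solvable factors. The classical groups with a solvable factor were settled in \cite{LX}, by induction on $|G|$ together with \textsc{Magma} computations in many small groups. The later refinements \cite{BL,FLLWXZ} take that theorem as input.

\begin{theorem}\label{main}
Let $G=HK$ be a reduced factorization of an almost simple group with socle $L$, where $H$ is solvable. Up to automorphisms of $L$, conjugation of each factor, and interchange of two solvable factors, one of the following holds.
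\begin{itemize}
\item[(a)] $K$ is solvable. Either $L=\PSL_2(q)$, $H\cap L\le\D_{2(q+1)/(2,q-1)}$ and $q\trianglelefteq K\cap L\le\Pa_1$, or $(G,H,K)$ is in Table~\ref{T1}.
\item[(b)] $L=\A_n$, and $(G,H,K)$ is as in Proposition~\ref{alt}.
\item[(c)] $L$ is sporadic, and $(G,H,K)$ is as in Proposition~\ref{spor}.
\item[(d)] $L$ is classical, and $(L,H\cap L,K\cap L)$ is in Table~\ref{T2} or Table~\ref{T3}.
\end{itemize}
Conversely, every row of Tables~\ref{T2} and~\ref{T3} occurs.
\end{theorem}

\begin{table}[htbp]\caption{Two solvable factors ($|\calO|\le2$)}\label{T1}\small
$\begin{array}{|l|l|l|l|}\hline
&G&H&K\\\hline
1&\PSL_2(7)&7,\ 7{:}3&\Sy_4\\
2&\PSL_2(11).\calO&11{:}(5\times\calO)&\A_4.\calO\\
3&\PSL_2(23)&23{:}11&\Sy_4\\
4&\PSL_3(3)&13,\ 13{:}3&3^2{:}2.\Sy_4\\
5&\PSL_3(3)&13{:}3&\AGaL_1(9)\\
6&\PGaL_3(4)&21{:}6&2^4{:}(3\times\D_{10}).2\\
7&\PSL_3(8).(3\times\calO)&73{:}(9\times\calO)&2^{3+6}{:}7^2{:}(3\times\calO)\\
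8&\PSU_3(8).3^2.\calO&57{:}9.\calO&2^{3+6}{:}(63{:}3).\calO\\
9&\PSp_4(3)&2^4{:}5,\ 2^4{:}\D_{10}&3^{1+2}{:}2.\A_4\\
10&\PSp_4(3).2&2^4{:}\F&\text{in $\Pa_1$ or $\Pa_2$, with $3^4$ dividing $|K|$}\\
11&\M_{11}&11{:}5&\M_9.2\\\hline
\end{array}$\end{table}

\begin{table}[htbp]\caption{Infinite families}\label{T2}\small
$\begin{array}{|l|l|l|l|}\hline
&L&H\cap L\le&K\cap L\trianglerighteq\\\hline
1&\PSL_n(q)&\frac{q^n-1}{(q-1)(n,q-1)}{:}n&q^{n-1}{:}\SL_{n-1}(q)\\
2&\PSL_4(q)&q^3{:}\frac{q^3-1}{(4,q-1)}.3<\Pa_1&\PSp_4(q)\\
3,4&\Sp_{2m}(q),\ m\ge2,\ q\text{ even}&q^{m(m+1)/2}{:}(q^m-1).m<\Pa_m&\Omega_{2m}^-(q)\\
5&\PSp_4(q),\ q\text{ odd}&q^{1+2}{:}\frac{q^2-1}2.2<\Pa_1&\PSp_2(q^2)\\
6&\PSU_{2m}(q),\ m\ge2&q^{m^2}{:}\frac{q^{2m}-1}{(q+1)(2m,q+1)}.m<\Pa_m&\SU_{2m-1}(q)\\
7&\Omega_{2m+1}(q),\ m\ge3,\ q\text{ odd}&(q^{m(m-1)/2}.q^m){:}\frac{q^m-1}2.m<\Pa_m&\Omega_{2m}^-(q)\\
8,9&\POm_{2m}^+(q),\ m\ge4&q^{m(m-1)/2}{:}\frac{q^m-1}{(4,q^m-1)}.m<\Pa_m&\Omega_{2m-1}(q)\\\hline
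\end{array}$\end{table}

\begin{table}[htbp]\caption{Exceptional cases}\label{T3}\small
$\begin{array}{|l|l|l|l|}\hline
&L&H\cap L\le&K\cap L\\\hline
1,3\text{--}5&\PSL_2(q),\ q=11,19,29,59&q{:}\frac{q-1}2&\A_5\\
2&\PSL_2(16)&\D_{34}&\A_5\\
6&\PSL_4(3)&2^4{:}\F&3^3{:}\PSL_3(3)\\
7&\PSL_4(3)&3^3{:}13{:}3&(4\times\PSL_2(9)){:}2\\
8&\PSL_4(4)&2^6{:}63{:}3&(5\times\PSL_2(16)){:}2\\
9&\PSL_5(2)&31{:}5&2^6{:}(\Sy_3\times\PSL_3(2))\\
10&\PSp_4(3)&3^3{:}\Sy_4&2^4{:}\A_5\\
11&\PSp_4(3)&3^{1+2}{:}2.\A_4&\A_5,\ 2^4{:}\A_5,\ \Sy_5,\ \A_6,\ \Sy_6\\
12,14&\PSp_4(q),\ q=5,11&q^{1+2}{:}(q-1).\A_4&\PSL_2(q^2),\ \PSL_2(q^2){:}2\\
13,15&\PSp_4(q),\ q=7,23&q^{1+2}{:}(q-1).\Sy_4&\PSL_2(q^2),\ \PSL_2(q^2){:}2\\
16&\Sp_6(2)&3^{1+2}{:}2.\Sy_4&\A_8,\ \Sy_8\\
17&\PSp_6(3)&3^{1+4}{:}2^{1+4}.\D_{10}&\PSL_2(27){:}3\\
18&\PSU_3(3)&3^{1+2}{:}8&\PSL_2(7)\\
19&\PSU_3(5)&5^{1+2}{:}8&\A_7\\
20&\PSU_4(3)&3^4{:}\D_{10},\ 3^4{:}\Sy_4,&\PSL_3(4)\\
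&&3^4{:}3^2{:}4,\ 3^{1+4}.2.\Sy_4&\\
21&\PSU_4(8)&513{:}3&2^{12}{:}\SL_2(64).7\\
22&\Omega_7(3)&3^5{:}2^4.\F&\G_2(3)\\
23&\Omega_7(3)&3^{3+3}{:}13{:}3&\Sp_6(2)\\
24&\Omega_9(3)&3^{6+4}{:}2^{1+4}.\F&\Omega_8^-(3),\ \Omega_8^-(3).2\\
25&\Omega_8^+(2)&2^2{:}15.4<\A_9&\Sp_6(2)\\
26&\Omega_8^+(2)&2^6{:}15.4&\A_9\\
27&\POm_8^+(3)&3^6{:}2^4.\F&\Omega_7(3)\\
28&\POm_8^+(3)&3^{3+6}{:}13{:}3&\Omega_8^+(2)\\
29&\Omega_{10}^+(2)&2^{10}{:}31{:}5&(3\times\Omega_8^-(2)){:}2\\\hline
\end{array}$\end{table}

We add some remarks on the statement.
\begin{itemize}
\item[(i)] Tables~\ref{T2} and~\ref{T3} keep the row numbers of \cite{LX}. Rows~4 and~9 of Table~\ref{T2} include the images of their neighbours under graph automorphisms. Row~25 of Table~\ref{T3} turns out to be a special case of row~9 of Table~\ref{T2}.
\item[(ii)] Row~29 is absent from \cite{LX} and from the corrigenda collected in \cite{GLWX}, so the original statement needs this addition. It was lost because the primitive prime divisor $5$ of $2^4-1$ divides $|\GaL_1(32)|$. The case $\A_9$ of Proposition~\ref{alt} is also absent from \cite{LX}; that correction is in \cite{GLWX}, where it is credited to communication with Korhonen.
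\item[(iii)] We drop two entries of \cite{LX} for which $|G:K|$ does not divide $|H|$. They are $K\cap L=\PSL_3(3)$ in row~6, and $H=3^5{:}12$ in $\mathrm{Suz}.2$.
\item[(iv)] In parts (a)--(c), Li and Xia also list some non-reduced triples, and the isomorphism types of the factors in finitely many small groups. We do not reproduce those lists. The non-reduced triples are recovered by Lemma~\ref{reduced}. In row~10 of Table~\ref{T1} we describe $K$ by a condition, and for sporadic $L$ we bound $H\cap L$ and refer to \cite{Giu} for the individual subgroups.
\end{itemize}

\subsection{The method}

Like \cite{LX}, we start from the maximal factorizations in \cite{LPS}. Li and Xia then place $H$ in a maximal subgroup $A$ and apply induction to $A$. We look instead at the action of $H$ on the cosets of a maximal subgroup $B\ge K$. Most candidates for $B$ have an index that cannot divide the order of a solvable subgroup (Lemma~\ref{hall}). Nearly all the others are stabilizers of points, and Proposition~\ref{points} reduces them to Huppert's theorem on solvable $2$-transitive groups. Huppert's exceptional degrees then account for rows 6, 12--15, 17, 22, 24 and 27 of Table~\ref{T3}. Kazarin's theorem is not needed.

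Several ideas are borrowed. Primitive prime divisors are used as in \cite{LPS}. Pairs of primes that divide the order of no solvable subgroup were studied by Abe and Iiyori \cite{AI}, and applied to products of groups by Amberg, Kazarin and others; see \cite{HKMP}. The analysis of abelian normal subgroups follows the pattern of \cite{Hup}. Subgroups transitive on subspaces are studied in \cite{LPS10,GGP}. The groups in Lemma~\ref{witt}, and the device of passing to the almost simple quotient of a maximal factor, are from \cite{LX}.

\section{Preliminaries}

\subsection{Notation}

We write $\Pa_k$, $\N_k$, $\N_k^\pm$ for subspace stabilizers as in \cite{LPS}, and $\F=\AGL_1(5)$. A \emph{point} is a $1$-space. Throughout, $q=p^f$ with $p$ prime, $d=(2,q-1)$, and $a_p$ is the $p$-part of $a$. Orders, minimal degrees and subgroups of small simple groups are taken from \cite{Atlas,KL} and from Dickson's list for $\PSL_2(q)$.

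For $i\ge3$ and $(q,i)\ne(2,6)$, let $r_i$ be a primitive prime divisor of $p^{fi}-1$, except that $r_3=7$ when $q=4$. It exists by Zsigmondy's theorem. Then $q$ has order $i$ modulo $r_i$, so $r_i\equiv1\pmod i$. Also $r_i$ does not divide $|\mathrm{Out}(L)|$ for a classical group $L$ over $\GF(q)$.

We use two standard facts freely. A group transitive on the $k$-spaces of a vector space, for some proper dimension $k>0$, is transitive on its points. By the Borel--Tits theorem, a subgroup of a classical group $L$ with a nontrivial normal $p$-subgroup lies in a proper parabolic subgroup.

\subsection{Results on solvable linear groups}

In this subsection $F$ is a field of order $p^{f_0}$.

\begin{theorem}[Huppert \cite{Hup}]\label{hup}
Let $X\le\GaL_m(F)$, $m\ge2$, be solvable, contain the scalars and be transitive on points. Then one of the following holds:
\begin{itemize}
\item[(a)] $X\le\GaL_1(|F|^m)$;
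\item[(b)] $m=2$, $|F|\in\{3,5,7,11,23\}$, and $X$ lies in the normalizer of $\mathrm{Q}_8$, which has order $24(|F|-1)$;
\item[(c)] $(m,|F|)=(4,3)$ and $2^{1+4}.5\le X\le2^{1+4}.\F<\mathrm{GSp}_4(3)$.
\end{itemize}
The overgroups in \textup{(b)} and \textup{(c)} are transitive on nonzero vectors.
\end{theorem}

\begin{theorem}[Suprunenko; see {\cite[\S\S1--2]{MW}}]\label{sup}
Let $X\le\GaL_n(F)$ be solvable and irreducible and contain the scalars. Suppose that every abelian normal subgroup of $X$ is linear and homogeneous. Let $C$ be a maximal one, let $c=[F[C]:F]$, and let $D=\C_X(C)$. Then $|X:D|$ divides $cf_0$, and $D$ has a subgroup $N\trianglelefteq X$ with $|N:C|=e^2$. Here $ce$ divides $n$, and each prime divisor of $e$ divides $|C|$. If $e=\prod s^j$ is the prime factorization, then $D/N$ embeds in $\prod\Sp_{2j}(s)$.
\end{theorem}

\begin{lemma}\label{hall}
Let $X\le\GL_n(F)=\GL(V)$ be solvable, with an abelian Sylow $r$-subgroup $R\ne1$, where $r\ne2,p$.
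\begin{itemize}
\item[(a)] Let $s\ne p,r$ be a prime, and let $k$ be the order of $|F|$ modulo $s$. Suppose that $k\ge2$, $r\nmid k$ and $rk>n$. Then $R$ centralizes every $s$-subgroup that it normalizes, and $|X|_s$ divides $|\Nor_X(R)|$.
\item[(b)] Suppose that $|F|$ has order $e>n/2$ modulo $r$. Then $|X|_p$ divides $e$ if $e=n$, or if $e=n-1$ and $X$ preserves a nondegenerate form. It divides $e|F|^{n-1}$ if $e=n-1$, or if $e=n-2$ and $X\le\Sp_n(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Note that $s$ is odd. Suppose that $x\in R$ normalizes but does not centralize an $s$-subgroup $T$, and take $T$ minimal. By \cite[Theorem~5.3.7]{Gor}, $T$ is elementary abelian or special, and $x$ acts irreducibly on $T/T'$ and trivially on $T'$.

If $T$ is abelian, it has at most $n/k<r$ nontrivial homogeneous components, so $x$ fixes each. On each of them $T$ spans a field of degree $k$ over $F$, and $x$ centralizes this field because $r\nmid k$. So $x$ centralizes $T$, a contradiction.

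Otherwise, on a nontrivial homogeneous component of $T'$, the group $T$ induces an extraspecial group $s^{1+2j}$. Then $ks^j\le n$, and $r$ divides $|\Sp_{2j}(s)|$. Hence $r\le(s^j+1)/2<n/k$, again a contradiction.

Now let $Y\ge R$ be a Hall $\{r,s\}$-subgroup of $X$. Then $R$ centralizes the Fitting subgroup of $Y$, so lies in it. Thus $R\trianglelefteq Y$.

(b) Here $R$ is cyclic and is irreducible on the $e$-space $[V,R]$. Let $Y\ge R$ be a Hall $\{r,p\}$-subgroup and $P=\bfO_p(Y)$. The Fitting subgroup of $Y/P$ is a self-centralizing cyclic $r$-group, so it is $RP/P$. By the Frattini argument $Y/RP$ is a section of the group of automorphisms induced on $R$ by $\GL(V)$, which has order $e$. So $|X|_p$ divides $e|P|$.

If $P\ne1$, then $\C_V(P)$ is a proper nonzero $R$-submodule. In the presence of a form, $\C_V(P)\cap[V,P]$ is a nonzero totally isotropic $R$-submodule. In the first two cases there is no such submodule. In the other two, $P$ lies in the unipotent radical of the stabilizer of a point or hyperplane, which has order $|F|^{n-1}$.
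\end{proof}

\subsection{Elementary facts concerning factorizations}

If $G=HK$ and $K\le B$, then $|G:B|$ divides $|H|$ and $B=(H\cap B)K$. So $|B:K|$ divides $|H\cap B|=|H|/|G:B|$. The next lemma is essentially \cite[Lemma~2]{LPS96}.

\begin{lemma}\label{reduced}
Let $H,K\le G$ and $L\trianglelefteq G$. Put $G^*=HL\cap KL$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$. Then $H^*L=K^*L=G^*$. Moreover, $G=HK$ if and only if $G=(HL)(KL)$ and $G^*=H^*K^*$.
\end{lemma}

\begin{proof}
The first claim is Dedekind's law. If $hk\in G^*$ with $h\in H$ and $k\in K$, then $h\in KL$ and $k\in HL$, so $h\in H^*$ and $k\in K^*$. Conversely, $G^*=H^*K^*$ gives $HK=HG^*K\supseteq HLK$.
\end{proof}

\subsection{Maximal factorizations}\label{LPSlist}

In a reduced factorization, any maximal subgroups $A\ge H$ and $B\ge K$ are core-free, and $G=AB$. For classical $L$, the pairs $(A\cap L,B\cap L)$ are listed in \cite[Theorem~A, Tables~1--4]{LPS}. Two cases must be added (see \cite{GGS,GLWX}):
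\begin{itemize}
\item $(\N_2^-,\Omega_8^-(q^{1/2}))$ in $\Omega_8^+(q)$, for $q=4,16$;
\item $73{:}18$ with the flag stabilizer in $\PSL_3(8).6$.
\end{itemize}
We call this \emph{the list}, and we call $A$ and $B$ \emph{partners}. Each subgroup on the list is named in Section~\ref{red}, with its partners where these are needed. In the list, $G$ never involves a triality of $\POm_8^+(q)$ or a graph automorphism of $\Sp_4(2^f)$.

\section{Solvable groups transitive on points}

\begin{lemma}\label{symp}
Let $X$ be a solvable group of semisimilarities of a symplectic space of dimension $2m\ge4$ over $\GF(q)$. If $X$ is transitive on points, then $(m,q)=(2,3)$ and $X\le2^{1+4}.\F$.
\end{lemma}

\begin{proof}
Adjoin the scalars. By Theorem~\ref{hup} we need only exclude $X\le\GaL_1(E)$, where $E=\GF(q^{2m})$. Put $C=X\cap E^\times$. The cyclic group $X/C$ has order dividing $2mf$ and is transitive on $E^\times/C$. So $C$ is too large to lie in a proper subfield.

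The adjoint map of the form is therefore a $\GF(q)$-automorphism of $E$. It is nontrivial, since otherwise $\lambda^2\in\GF(q)$ for all $\lambda\in C$. Hence $\lambda^{q^m+1}\in\GF(q)$ for all $\lambda\in C$. So $(q^m-1)/(q-1)$ divides $|E^\times:C|$, which divides $2mf$. This forces $(m,q)=(2,3)$ and $|E^\times:C|=4$. But a generator of $X/C$ then acts on $\mathbb{Z}/4$ as $i\mapsto3i+a$, which has order~$2$.
\end{proof}

\begin{lemma}\label{two}
Let $X\le\GaL_m(p^{f_0})$ be solvable, where $m\ge2$ and $mf_0\ge3$. If $X$ has one orbit, or two orbits of equal length, on points, then $|X|_p$ divides $mf_0$.
\end{lemma}

\begin{proof}
If $p=2$, the number of points is odd, so $X$ is transitive and Theorem~\ref{hup} applies. If $p$ is odd, a primitive prime divisor of $p^{mf_0}-1$ divides the order of the linear part of $X$, and Lemma~\ref{hall}(b) applies.
\end{proof}

Let $V$ have dimension $n$ over $F$, and put $m=\lfloor n/2\rfloor$ and $|F|=p^{f_0}$. We consider three kinds of set $\Delta$.
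\begin{itemize}
\item[(O)] $V$ is orthogonal over $\GF(q)$, with $n\ge5$ and $q$ odd if $n$ is odd. The set $\Delta$ is an $\Omega(V)$-orbit of nonsingular points. For odd $n$, the type of a point means the type of its perpendicular space.
\item[(U)] $V$ is unitary over $\GF(q^2)$, with $n=2m\ge4$ and $(m,q)\ne(2,2)$. The set $\Delta$ consists of the nonsingular points.
\item[(S)] $V$ is symplectic over $\GF(q)$, with $q$ even, $n=2m\ge4$ and $(m,q)\ne(2,2)$. The set $\Delta$ consists of the quadratic forms of one type that polarize to the symplectic form.
\end{itemize}

\begin{proposition}\label{points}
Let $X$ be a solvable group of semisimilarities of $V$ that is transitive on $\Delta$; in case \textup{(S)} take $X\le\Sp_{2m}(q).f$. Then one of the following holds.
\begin{itemize}
\item[(a)] $X$ stabilizes a totally singular $m$-space $U$ and is transitive on its points. If $V$ is orthogonal of even dimension, it has plus type. If $n$ is odd, or in case \textup{(S)}, the members of $\Delta$ have minus type.
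\item[(b)] $X\le3^{1+2}{:}\GL_2(3)$, and $\Delta$ consists of the $36$ nonsingular points for $\GO_6^-(2)$ or the $36$ forms of plus type for $\Sp_6(2)$.
\end{itemize}
\end{proposition}

\begin{proof}
In Steps 1--4 we treat (O) and (U), and adjoin the scalars to $X$.

\textbf{Step 1: $X$ is reducible.} Let $W$ be a proper nonzero invariant subspace. Since $\Delta$ spans $V$, neither $W$ nor $W^\perp$ contains a member of $\Delta$. In case (U), or if $q$ is even, both are therefore totally singular, and we put $U=W=W^\perp$.

Otherwise, every nondegenerate $2$-space contains a member of $\Delta$. So $W$ and $W^\perp$ have dimension at most $1$ modulo $U=W\cap W^\perp$. Thus $U\ne0$, and the same reasoning gives $\dim U^\perp/U\le1$. For odd $n$, the nonsingular points of $U^\perp$ have plus type and are not in $\Delta$.

In all cases $\langle v\rangle\mapsto U\cap v^\perp$ maps $\Delta$ onto the set of hyperplanes of $U$. This gives (a). From now on, $X$ is irreducible.

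\textbf{Step 2: abelian normal subgroups.} Let $C\trianglelefteq X$ be abelian. Suppose that $x\in C$ induces a nontrivial field automorphism, with fixed field of order $q_0$. Then $[x,F^\times]\le C$ is a group of more than $q_0-1$ scalars, so $x$ does not centralize it, which is absurd. Hence $C$ is a $p'$-group of similarities.

Each homogeneous component of $C$ is orthogonal to all the components but one, and $X$ permutes them transitively. So either they are all nondegenerate, or they fall into dual pairs. In the second case they are totally singular. (In characteristic $2$, a nonzero restriction of the quadratic form would give a $1$-dimensional quotient that is paired with itself.)

All members of $\Delta$ have the same number of nonzero projections to the components. Let $W$ be a minimal nondegenerate sum of components that contains some $\langle v\rangle\in\Delta$. It is one component, a dual pair, or two components of dimension~$1$. If $0\ne u\in W^\perp$ is singular, then $\langle v+u\rangle\in\Delta$ has more nonzero projections than $\langle v\rangle$. So $W^\perp$ is anisotropic. If $W^\perp\ne0$, it follows that $W$ and $W^\perp$ both have dimension at most $2$, and at most $1$ in case (U). This contradicts the bound on $n$. We conclude that
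\[
\text{$C$ is homogeneous,\quad or\quad $X$ permutes a dual pair $V=V_1\oplus V_2$.}
\]

Suppose that $n$ is odd. The group $X\cap\Omega(V)$ is nontrivial, so it contains an abelian $C\trianglelefteq X$ with $C\ne1$. This $C$ is homogeneous, with self-dual constituents of odd dimension. Then $C\le\{\pm1\}$, which is impossible. Hence $n=2m$, and $|\Delta|$ is $q^{m-1}(q^m\mp1)/d$ in case (O) and $q^{2m-1}(q^{2m}-1)/(q+1)$ in case (U).

\textbf{Step 3: either \textup{(b)} holds, or $|\Delta|_p$ divides $2mf_0$.} Suppose that $X$ permutes a dual pair. The stabilizer of $V_1$ has index $2$, and it has one orbit or two of equal length on the points of $V_1$. Its kernel on $V_1$ is a $p'$-group. So the claim follows from Lemma~\ref{two}.

Otherwise Theorem~\ref{sup} applies, and we use its notation. For $\GO_6^-(2)$, self-duality makes $c$ even. Since $4$ divides $|X|$, we get $(c,e)=(2,3)$, which is (b).

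In the other cases, put $r=r_m$ for plus type, and $r=r_{2m}$ for minus type and in case (U). Put $r=7$ for $\GO_{12}^+(2)$ and $\GU_6(2)$. Then $r$ divides $|X|$, $r>m$ and $r\nmid nf_0$. So $r$ divides $|C|$ or some $|\Sp_{2j}(s)|$ with $s\ne r$.

Suppose that $x\in C$ has order $r$. It is a homogeneous isometry, so in case (O) it is Galois conjugate to $x^{-1}$. Hence $m$ divides $c$, and $c$ is even in case (O). If $e=1$, then $|X|_p$ divides $2mf_0$, as claimed. Otherwise $(c,e)=(m,2)$, $p$ is odd, and $|\Delta|_p$ divides $3mf_0$. This is impossible, since $m\ge4$ in case (O).

Suppose that $r$ divides $|\Sp_{2j}(s)|$. If $s$ is odd, then $r\le(s^j+1)/2\le m$, which is false. So $s=2$, $p$ is odd, and $2^j\ge r-1\ge m$. Thus $n$ is $2^j$ or $2^{j+1}$, and $|\Delta|_p$ divides $f|\Sp_{2j}(2)|$. For $j\ge4$ we have
\[
|\Sp_{2j}(2)|_p<3^{2^{j-1}-1}\le|\Delta|_p/f.
\]
The first inequality holds for $j=4,5$ by inspection, and for $j\ge6$ because the left side is less than $2^{j(j+1)}$. As $|\Sp_4(2)|=2^4\cdot3^2\cdot5$ and $|\Sp_6(2)|=2^9\cdot3^4\cdot5\cdot7$, only case (O) with $(n,q)=(8,3)$ remains. There $D/N$ is a solvable subgroup of $\Sp_6(2)$ of order divisible by $5\cdot27$. This contradicts Lemma~\ref{hall}(a), as the Sylow $5$-normalizer in $\Sp_6(2)$ is $\F\times\Sy_3$.

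\textbf{Step 4.} The divisibility in Step~3 holds only in case (O) with $(n,q)=(8,2)$. For a dual pair, $X$ then normalizes a Singer cycle of $\GL(V_1)$, by Theorem~\ref{hup}. We may write $V=\GF(16)^2$, with quadratic form $\Tr(\nu)$, where $\nu(x,y)=xy$. In the homogeneous case $c=8$ and $|C|=17$. We may write $V=\GF(256)$, with quadratic form $\Tr(\nu)$, where $\nu(x)=x^{17}$.

In both cases $X$ preserves $\nu(v)\in\GF(16)$ up to Galois conjugacy. But the eight elements of trace $1$ form two Galois orbits, so $X$ is intransitive. This settles (O) and (U).

\textbf{Step 5: case \textup{(S)}.} Taking traces, regard $V$ as a symplectic space of dimension $2k$ over $\GF(2)$, with form $\beta$, where $k=mf\ge3$. This identifies $\Delta$ with the set of all $\GF(2)$-forms of the same type.

Suppose that $X$ is irreducible over $\GF(2)$. A minimal normal subgroup has odd order and fixes no nonzero vector. By coprime action it fixes a unique quadratic form $Q$ polarizing to $\beta$, and so $X$ fixes $Q$. Thus $Q\notin\Delta$, and $\Delta=\{Q+\beta(v,\cdot)^2: Q(v)=1\}$. So $X$ is transitive on the nonsingular vectors of $Q$, and case (O) gives (b).

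Otherwise let $U$ be a minimal invariant $\GF(2)$-subspace. It is not nondegenerate, since the forms in $\Delta$ would restrict to both types on it. So it is totally isotropic. Some form in $\Delta$ is nonzero on $U$, and therefore all are. This forces $\dim U=k$ and minus type. Restricting forms shows that $X$ is transitive on $U^*\setminus\{0\}$, and hence on $U\setminus\{0\}$.

It remains to see that $U$ is a $\GF(q)$-subspace. The kernel $M$ of $X$ on $U$ is a $2$-group acting trivially on $V/U$. It is nontrivial by Lemma~\ref{two}, because $2^{k-1}$ divides $|\Delta|$ but not $k$. If $M_0=M\cap\Sp_{2m}(q)$ is nontrivial, then $U=[V,M_0]$ is a $\GF(q)$-subspace. If not, $M$ is cyclic, and its involution is a field automorphism central in $X$, with fixed space $U$. Then $X$ is transitive on the points of a symplectic space of dimension $2m$ over $\GF(q^{1/2})$, contrary to Lemma~\ref{symp}.
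\end{proof}

In the next two lemmas, $G=HB$ with $H$ solvable, $HL=G$ and $B$ maximal.

\begin{lemma}\label{g2}
If $L=\Omega_7(q)$, or $\Sp_6(q)$ with $q$ even, and $B\cap L=\G_2(q)$, then $q=3$ and $H\cap L\le3^5{:}2^4.\F$.
\end{lemma}

\begin{proof}
The cosets of $B$ form an orbit $\Delta$ of nonsingular points in the $8$-dimensional spin module. So $H$ is as in Proposition~\ref{points}(a). Since $q^3$ divides $|H|$ but not $4f$, Lemma~\ref{two} gives $\bfO_p(H\cap L)\ne1$. As $r_4$ divides $|H|$, the Borel--Tits theorem puts $H$ in $\Pa_1$.

The group $\Pa_1$ stabilizes a $4$-space of the spin module, on which it acts by symplectic semisimilarities. By Step~1 above, $H$ is transitive on the points of this $4$-space. Now apply Lemma~\ref{symp}.
\end{proof}

\begin{lemma}\label{lines}
Let $L=\POm_{2m}^+(q)$, with $m\ge5$, or with $m=3$ and $q\ge3$. If $B\cap L=\N_2^-$, then $(m,q)$ is $(3,3)$, $(3,4)$ or $(5,2)$, and $H\le q^{m(m-1)/2}{:}\GaL_1(q^m)<\Pa_m$.
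\end{lemma}

\begin{proof}
The partners of $B$ are the stabilizer of a totally singular $m$-space $U$ and, for $q=2,4$, the stabilizer of a dual pair $\{U,U'\}$. An anisotropic $2$-space projects onto a $2$-space of $V/U$. For even $q$ the number of $2$-spaces is odd, so in both cases $H_U$ is transitive on them. By Theorem~\ref{hup} it induces a subgroup of $\PGaL_1(q^m)$. If $H$ preserves a dual pair, then $|H|_2\le2mf<q^{2m-2}/2=|G:B|_2$. So $H=H_U$.

Now $H$ is transitive on the pairs consisting of a $2$-space of $V/U$ and an anisotropic form on it, taken up to scalars. Each $2$-space carries $q(q-1)/2$ such forms. Comparing the number of pairs with $|\PGaL_1(q^m)|$ gives
\[
\frac{q(q^{m-1}-1)}{2(q+1)}\ \Big|\ mf.
\]
The solutions are the three stated.
\end{proof}

\section{Non-classical groups}

Let $G=HK$ be reduced, with $H$ solvable. By \cite{HLS}, as corrected in \cite{GLWX}, both factors are unsolvable in every nontrivial factorization of an exceptional group of Lie type. So $L$ is not exceptional.

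\begin{proposition}\label{alt}
Let $L=\A_n$, where $n\ge7$ or $K$ is unsolvable. Up to automorphisms of $L$, one of the following holds.
\begin{itemize}
\item[(a)] $\A_{n-k}\trianglelefteq K\le\Sy_{n-k}\times\Sy_k$, where $1\le k\le3$ and $n-k\ge5$, and $H$ is $k$-homogeneous. If $k=2$, then $H\le\AGaL_1(n)$, or $H$ is affine of degree $3^2$, $5^2$, $7^2$, $11^2$, $23^2$ or $3^4$ with stabilizer in one of the groups of Theorem~\ref{hup}\textup{(b),(c)}. If $k=3$, then $H$ is $\AGL_1(8)$, $\AGaL_1(8)$ or $\AGaL_1(32)$.
\item[(b)] $G=\A_8$, $K=\AGL_3(2)$, and $H$ is $15$, $3\times\D_{10}$ or $\GaL_1(16)$.
\item[(c)] $G=\A_9$, $K=\PGaL_2(8)$, and $H=(\F\times\Sy_4)\cap\A_9$. This case occurs.
\end{itemize}
\end{proposition}

\begin{proof}
If $n\le6$, then $n=6$ and $K\cap L=\A_5$, which is (a) with $k=1$. Let $n\ge7$. By \cite[Theorem~D]{LPS} and the remarks after it, one factor $M$ is $k$-homogeneous for some $k\le5$, and the other factor $M'$ lies in $\Sy_{n-k}\times\Sy_k$. Moreover $M'\ge\A_{n-k}$, unless $n=8$, $k=5$ and $M=\AGL_3(2)$. (A further exception for $n=10$ has no solvable factor.) If $n-k\ge5$, then $K=M'$, and \cite{Hup,Kan} give (a).

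Let $n-k\le4$. By \cite{Kan} and the list of $2$-transitive groups, $k=5$ and $n\le9$. Moreover $M$ lies in $7{:}6$ or $\PSL_3(2)$ if $n=7$, and in $\AGL_3(2)$ or $\PGL_2(7)$ if $n=8$. If $n=9$, it is $\PSL_2(8)$ or $\PGaL_2(8)$. So $5$ divides $|M'|$. If $M'$ is unsolvable, we have (a) with $n-5$ in place of $k$. Otherwise $M'\le\F\times\Sy_{n-5}$, and we compare orders.
\begin{itemize}
\item For $n=7$, the product $|M||M'|$ is not divisible by $9$.
\item For $G=\A_8$ we get (b).
\item For $G=\Sy_8$ we get $M=\PGL_2(7)$ and $M'=\F\times\Sy_3$, with all conjugates meeting trivially. But both contain involutions of cycle type $2^3$.
\item For $n=9$ we get $M=\PGaL_2(8)$, and $M'$ is the group in (c) or its subgroup $\D_{10}\times\A_4$. The subgroup would have to meet all conjugates of $M$ trivially, but both contain involutions of type $2^4$.
\end{itemize}
Finally, the stabilizer of a $4$-set in $\PGaL_2(8)$ induces $\A_4$ on the other five points. This $\A_4$ is transitive on the six subgroups of order $5$ in $\Sy_5$, so (c) occurs.
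\end{proof}

\begin{proposition}\label{spor}
If $L$ is sporadic, then either $(G,H,K)$ is in row~11 of Table~\ref{T1}, or $(L,K\cap L)$ is $(\M_{12},\M_{11})$ or $(\M_{24},\M_{23})$ with $H$ any solvable transitive subgroup, or $(L,H\cap L,K\cap L)$ is in the following table.
{\small\[
\begin{array}{|l|l|l||l|l|l|}\hline
L&H\cap L\le&K\cap L&L&H\cap L\le&K\cap L\\\hline
\M_{11}&11{:}5&\M_{10}&\mathrm{J}_2&5^2{:}\D_{12}&\PSU_3(3)\\
\M_{11}&\M_9.2&\PSL_2(11)&\mathrm{HS}&5^{1+2}{:}8{:}2&\M_{22}\\
\M_{12}&\M_9.\Sy_3&\PSL_2(11)&\mathrm{He}&7^{1+2}{:}(\Sy_3\times3)&\Sp_4(4).2\\
\M_{22}&11{:}5&\PSL_3(4)&\mathrm{Suz}&3^5{:}11{:}5&\G_2(4)\\
\M_{23}&23{:}11&\M_{22},\ \PSL_3(4){:}2,\ 2^4{:}\A_7&&&\\\hline
\end{array}\]}%
For $\M_{22}$, $\mathrm{J}_2$, $\mathrm{He}$ and $\mathrm{Suz}$ we have $G=L.2$.
\end{proposition}

\begin{proof}
Giudici lists all factorizations of $L$ in \cite[Theorem~1.1]{Giu}, and all factorizations of $L.2$ with $L\ne(H\cap L)(K\cap L)$ in \cite[Theorem~1.2]{Giu}. As in \cite{LX}, one extracts those with a solvable factor.
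\end{proof}

\section{Examples in classical groups}\label{ex}

We prove the converse part of Theorem~\ref{main}. We use the isomorphisms $\PSL_4(q)\cong\POm_6^+(q)$ and $\PSp_4(q)\cong\Omega_5(q)$ here and below.

\begin{lemma}\label{witt}
Let $V$, $\Delta$, $U$ be as in Proposition~\ref{points}\textup{(a)}, allowing also $(m,q)=(2,2)$. Let $Y\le\GL(U)$ be solvable and transitive on $U^*\setminus\{0\}$. Then the isometries that stabilize $U$ and induce an element of $Y$ on it form a solvable group transitive on $\Delta$.
\end{lemma}

\begin{proof}
The isometries fixing $U$ pointwise form a solvable group $R$. In cases (O) and (U), represent the members of $\Delta$ by vectors of a fixed norm. Each induces a nonzero functional on $U$. By Witt's lemma, two vectors inducing the same functional lie in one $R$-orbit.

In case (S), two forms in $\Delta$ with the same restriction to $U$ are $Q$ and $Q+\beta(u,\cdot)^2$, where $u\in U$ and $\Tr\,Q(u)=0$. Solve $a+a^2Q(u)=1$. The transvection $x\mapsto x+a\beta(x,u)u$ lies in $R$ and interchanges the two forms.
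\end{proof}

Taking $Y$ to be a Singer cycle gives rows 2--9 of Table~\ref{T2}, and a Singer cycle itself gives row~1. The exceptional groups of Theorem~\ref{hup} give row~6 of Table~\ref{T3} directly, and rows 12--15, 24 and~27 through Lemma~\ref{witt}. Rows 1--5, 9--11 and 18--20 are realized by maximal factorizations on the list. We go through the remaining rows.

\emph{Rows 7, 8, 29.} Take $H=R{:}\GaL_1(q^m)$ in Lemma~\ref{lines}, where $R$ is the unipotent radical, the group of alternating forms on $V/U$. Two anisotropic $2$-spaces with the same image in $V/U$ and the same induced quadratic form differ by an element of $R$. Also $H$ contains similarities that rescale the form and fix $V/U$. So it suffices to have transitivity on the pairs in the proof of Lemma~\ref{lines}.

For $(m,q)=(5,2)$, the group $31{:}5$ is regular on the $155$ two-spaces, and each carries one anisotropic form. For $m=3$, the Singer cycle is transitive on $2$-spaces, and the Frobenius map acts on the $2$-space of trace zero. If $q=3$, it acts as a nontrivial unipotent element, and so cycles the three forms. If $q=4$, it acts as an element of order $6$ in $\PGaL_2(4)=\Sy_5$. It therefore cycles the six forms, which correspond to the subgroups of order~$5$.

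\emph{Row 16.} The solvable subgroup $\GU_3(2)$ of $\GO_6^-(2)$ is transitive on nonsingular vectors. By Step~5 it is transitive on the forms of plus type.

\emph{Row 17.} Let $G=\PGSp_6(3)$, $K=\PSL_2(27){:}6$ and $H=3^{1+4}{:}2^{1+4}.\F$. We have $G=\Pa_1K$, and $|\Pa_1:H|=|\Pa_1\cap K|=162$. The group $\Pa_1\cap K$ is generated by the transvections $(x,y)\mapsto(x+ay,y)$ of $\GF(27)^2$, the Frobenius map, and $\mathrm{diag}(1,-1)$. Its Sylow $3$-subgroup maps injectively to $\PGSp_4(3)$, and its involutions map outside $\PSp_4(3)$. The image $2^4{:}\F$ of $H$ has no element of order $3$ and no involution outside $\PSp_4(3)$. So $H\cap K=1$ and $G=HK$.

\emph{Row 21.} The subgroup $513{:}18$ of $\N_1$ is transitive on the singular points of the nondegenerate hyperplane, by the entry for $\PSU_3(8)$ on the list. It contains the scalars of $\GU_3(8)$, which are transitive on the nine totally singular $2$-spaces through each such point.

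\emph{Row 22.} In the spin module, the unipotent radical $3^5$ of $\Pa_1$ is the hyperplane of $R=\bigwedge^2U$ annihilated by the symplectic form on $U$. The stabilizer in $R$ of a nonsingular vector is $\bigwedge^2U_0$ for a $3$-space $U_0<U$. As $U_0$ is not totally isotropic, $3^5$ and $R$ have the same orbits on $\Delta$. Now argue as in Lemma~\ref{witt}, with $Y=2^{1+4}.\F$.

\emph{Rows 23, 28.} Let $\omega$ be a primitive cube root of unity and $\theta=\sqrt{-3}$. Write the $E_6$ lattice as $\Lambda=\{x\in\mathbb{Z}[\omega]^3: x_1\equiv x_2\equiv x_3\bmod\theta\}$. Then $U=\theta\Lambda/3\Lambda$ is a totally singular $3$-space in $E_7/3E_7$ and in $E_8/3E_8$.

The normalizer of $\langle\omega\rangle$ in $W(E_6)$ is $3^{1+2}{:}\GL_2(3)$. On $U$ the element $\omega$ acts trivially, and the cyclic shift of coordinates does not. So this normalizer induces $3^2{:}\GL_2(3)$, of index $13$ in $\PGL_3(3)$, which supplements a Singer cycle. By the list, $W(E_7)$ and $W(E_8)$ are transitive on totally singular $3$-spaces. Hence the preimage of the Singer cycle in the stabilizer of $U$ is a solvable factor.

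\emph{Row 25.} By the list, $\Omega_8^+(2)=\A_9\Sp_6(2)$. The intersection has order $1512$, so it is $\PGaL_2(8)$. Now use Proposition~\ref{alt}(c).

\emph{Row 26.} Let $\A_9$ act on the even-weight vectors in $\GF(2)^9$. The extended Hamming code $U$ on eight coordinates is totally singular. Its stabilizer $\AGL_3(2)$ has index $135=|L:\Pa_4|$, and induces on $U$ the full stabilizer of a vector. So $2^6{:}15$ supplements $\A_9$.

\section{Reduction for classical groups}\label{red}

From now on $G=HK$ is reduced, $H$ is solvable, $L$ is classical, and $A\ge H$ and $B\ge K$ are maximal in $G$.

\subsection{The groups $\PSL_2(q)$ and $\PSp_4(3)$}

\begin{lemma}\label{l2}
Theorem~\ref{main} holds for $L=\PSL_2(q)$.
\end{lemma}

\begin{proof}
Let $q\in\{4,5,9\}$. By Proposition~\ref{alt} we may take both factors solvable. One of them has order divisible by $5$ and meets $L$ inside $\D_{10}$. The other then contains a Sylow $3$-subgroup of $L$, and part (a) follows. For other $q$ there are three kinds of pair on the list.

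For the pair $(\D_{2(q+1)/d},\Pa_1)$, take $K\le\Pa_1$. Then $|B:K|$ divides $2f<q/d$. Suppose that $K$ does not contain $P=\bfO_p(B\cap L)$. Either $K\cap P=1$, or the image of $K\cap L$ in the torus generates a proper subfield $\GF(q_0)$, over which $K\cap P$ is a vector space. The index is then at least $q$, or at least $q_0(q-1)/(d(q_0-1))>q/d$. So $P\le K$, and (a) holds.

Next, $\Pa_1$ is paired with $\A_5$ for $q=11,19,29,59$, with $\Sy_4$ for $q=7,23$, and with $\A_4$ in $\PGL_2(11)$. The factor inside the second group is transitive on $q+1$ points. So it contains that group, or it is $\A_4$ with $q=11$, or $\D_8$ with $q=7$. The last case falls under (a). In the others, comparing orders gives rows 1--3 of Table~\ref{T1} and rows 1, 3--5 of Table~\ref{T3}.

For the pair $(17{:}8,\A_5.4)$ in $\PGaL_2(16)$, the factor inside $\A_5.4$ has index at most $2$ in it. This gives row~2 of Table~\ref{T3}.
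\end{proof}

\begin{lemma}\label{u42}
Theorem~\ref{main} holds for $L=\PSp_4(3)$.
\end{lemma}

\begin{proof}
The pairs are $(\Pa_1,\Sy_6)$, $(\Pa_1,2^4{:}\A_5)$ and $(\Pa_2,2^4{:}\A_5)$. The groups $\Pa_1=3^{1+2}{:}2.\A_4$ and $\Pa_2=3^3{:}\Sy_4$ are solvable of index $40$. So we may assume that $H\le\Pa_i$, and then $K$ is transitive on the $40$ cosets. The cosets of $\Pa_2$ are the singular points of $\GF(3)^5$, on which $2^4{:}\A_5$ acts monomially.

If $K$ is unsolvable, we obtain rows 10 and 11 of Table~\ref{T3}, unless $i=2$ and $K\cap L=\A_5$. In that case the point stabilizers in $K$ would have order $3$. But every involution of $L$ has an eigenspace of dimension at least $3$, so fixes a singular point.

Let $K$ be solvable. The subgroup $\F\times2$ of $\Sy_6\times2$ is intransitive, by Lemma~\ref{symp}. Hence $2^4{:}5\le K\le2^4{:}\F$, and $3^4$ divides $|H|$. If $G\ne L$, this is row~10 of Table~\ref{T1}, with the factors interchanged.

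If $G=L$, then $K\le2^4{:}\D_{10}$ is intransitive on the ten supports of singular vectors, so $i=1$. As $|G:H|\le160$, either $H=\Pa_1$, which is row~9, or $|H|=162$. In the second case $H$ meets every conjugate of $K$ trivially. This is impossible, since $2^4$ contains involutions of both classes.
\end{proof}

\subsection{The possibilities for $B$}

\begin{proposition}\label{B}
Suppose that $L$ is not isomorphic to $\PSL_2(q)$, $\A_8$ or $\PSp_4(3)$. With the conventions of Theorem~\ref{main}, one of the following holds.
\begin{itemize}
\item[(a)] $L=\PSL_n(q)$ and $B\cap L=\Pa_1$.
\item[(b)] $B$ is the stabilizer of a member of $\Delta$, and $H$ is as in Proposition~\ref{points}\textup{(a)}.
\item[(c)] The triple is in row 7 or 8 of Table~\ref{T1}, or in one of rows 7--9, 16--23, 26, 28, 29 of Table~\ref{T3}. Here $B\cap L=\Nor_L(K\cap L)$.
\end{itemize}
\end{proposition}

\begin{proof}
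We run through the subgroups on the list, up to automorphisms of $L$.

\textbf{Case 1: the index is too rich.} We apply Lemma~\ref{hall} to the preimage of $H\cap L$ in $\GL(V)$. Let $x$ have order $r_e$, where $e>n/2$. The normalizer of $\langle x\rangle$ in the isometry group $I(V)$ has order
\[
e(q^e-1)|\GL_{n-e}(q)|\quad\text{or}\quad e(q^{e/2}+1)|I(\C_V(x))|.
\]
The first formula is for linear groups. The second is for symplectic and orthogonal groups, with $e$ even. The other normalizers that we need are these.
\begin{itemize}
\item In $\GO_8^+(q)$, for $r_3$, the order is $12(q^3-1)(q-1)$.
\item In $\GU_9(2)$, for $19$ and $43$, the orders are $9\cdot513$ and $7\cdot129\cdot18$.
\item In $\Sp_8(2)$, which contains $\GO_8^\pm(2)$, the normalizer for $7$ is $(7{:}6)\times\Sy_3$.
\item In $\Sp_6(2)$ and $\GO_8^+(2)$, the normalizer of a nontrivial $5$-subgroup has order not divisible by $9$.
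\end{itemize}

Table~\ref{T4} gives a certificate for each subgroup excluded in this way. An entry $(r,t)$ means that $rt$ divides $|G:B|$, while the prime power $t$ is prime to $|G/L|$ and does not divide the order of the normalizer for $r$. This contradicts Lemma~\ref{hall}(a). An entry $[r]$ means that $r$ divides $|G:B|$, while $|G:B|_p$ exceeds the bound for $|H|_p$ from Lemma~\ref{hall}(b). In the five entries of that kind, in order, $|G:B|_p$ is at least
\[
q^{n^2/4}/b_p,\quad q^m,\quad 3^8,\quad 2^8,\quad q^{2m-2}/2,
\]
while $|H|_p$ divides $2f(n-1)q^{n-1}$, $2mf$, $3^5$, $8$, $4mf$ respectively.

\begin{table}[htbp]\caption{Subgroups excluded by Lemma~\ref{hall}}\label{T4}\footnotesize
$\begin{array}{|l|l|l|l|}\hline
L&B\cap L\text{ of type}&\text{certificate}&\text{replacement if }q=2\\\hline
\PSL_n(q),\ n\ge6&\GL_a(q^b).b,\ a\ge2&[r_{n-1}]&\\
&\Sp_n(q)&(r_{n-1},r_{n-3})&\\\hline
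\PSp_{2m}(q)&\Sp_{2a}(q^b).b,\ m\ge4&(r_{2m-2},r_{m-1})&m=4{:}\ (7,27);\ m=7{:}\ (13,11)\\
&\Pa_m,\ m\ge3&(r_{2m},r_{2m-2})&m=3{:}\ (5,27);\ m=4{:}\ (17,5)\\
&\Sp_m(q)\wr\Sy_2\ (m\ge4),\ \N_2,\ \Sp_{2m}(q^{1/2})&[r_{2m}]&m=3{:}\ \text{see Case 5}\\
\PSp_6(3)&\PSL_2(13)&[5]&\\
\Sp_8(2)&\Sy_{10};\ \ \PSL_2(17)&[17];\ \ (7,27)&\\\hline
\PSU_9(2)&\Pa_1;\ \ \mathrm{J}_3&(19,17);\ \ (43,11)&\\\hline
\Omega_{2m+1}(q),\ m\ge3&\Pa_m&(r_{2m},r_{2m-2})&\\
\Omega_7(q)&\Pa_1,\ \N_2^\pm&(r_6,r_3)&\\
\Omega_{13}(q)&\PSp_6(q)&(r_{10},r_8)&\\
\Omega_{25}(q)&\mathrm{F}_4(q)&(r_{22},r_{20})&\\\hline
\POm_{2m}^-(q)&\GU_m(q),\ m\text{ odd}&(r_{2m-2},r_{m-2})&\\
&\Omega_m^-(q^2)&(r_{2m-2},r_{m-1})&m=4{:}\ (7,27)\\
&\N_2^+\ (q=4)&[r_{2m}]&\\
\Omega_{10}^-(2)&\A_{12};\ \ \Pa_1&(17,3);\ \ (11,9)&\\\hline
\POm_{2m}^+(q),\ m\ge4&\Pa_1,\ \N_2^+\ (m\text{ even})&(r_{2m-2},r_m)&m=4{:}\ (5,27);\ m=6{:}\ (11,7)\\
&\Omega_m^+(q^2)&(r_{2m-2},r_{m-1})&m=4{:}\ (7,27)\\
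\POm_{2m}^+(q),\ m\ge5&\Pa_m,\ \GL_m(q),\ \Sp_2(q)\otimes\Sp_m(q),&(r_{2m-2},r_{2m-4})&m=5{:}\ (17,5)\\
&\Omega_9(q)\ (m=8),\ \mathrm{Co}_1\ (m=12)&&\\
&\GU_m(q),\ m\text{ even}&(r_{2m-4},r_{m-1})&\\
\POm_8^+(q)&\N_3,\ \Omega_8^-(q^{1/2}),\ \Pa_{3,4}\ (q=3)&(r_6,r_4)&\\
&\N_2^-,\ 2^6.\A_8\ (q=3)&(r_3,r_4)&\\\hline
\end{array}$\end{table}

\textbf{Case 2: the actions of Section~3.} Lemma~\ref{symp} excludes $\Pa_1$ in symplectic groups, and hence also $\Pa_2$ in $\Sp_4(2^f)$. Lemma~\ref{two} excludes the stabilizer of a point and a complementary hyperplane in $\PSL_n(q)$, $n\ge4$, since $q^{n-1}\nmid2nf$.

Proposition~\ref{points} covers $\N_1$ and $\N_1^\pm$ in unitary and orthogonal groups, $\GO_{2m}^\pm(q)$ in $\Sp_{2m}(q)$, $\PSp_4(q)$ in $\PSL_4(q)$, and $\PSp_2(q^2).2$ in $\PSp_4(q)$. It gives (b), or else $L=\Sp_6(2)$ and $B=\Sy_8$. In the second case $|B:K|$ divides $36$, so $K\ge\A_8$, and we have row~16.

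For $\G_2(q)$, Lemma~\ref{g2} gives $q=3$. Then $|B:K|\le144$ is less than the minimal degree $351$ of $\G_2(3)$, and we have row~22.

Lemma~\ref{lines} covers the remaining groups $\N_2^-$, including type $\GL_2(q^2)$ in $\PSL_4(q)$. If $m=3$, then $|H|\le|G:B|$, so $K=B$, giving rows 7 and~8. If $m=5$, then $G=L$ and $|B:K|$ divides $8$, so $K\ge3\times\Omega_8^-(2)$. Also $H\cap B$ lies in the unipotent radical, so it acts trivially on the anisotropic $2$-space. Hence $H\cap B\le3\times\Omega_8^-(2)$ and $K=B$. This is row~29.

\textbf{Case 3: the other linear groups.} If $B$ normalizes a Singer cycle, then $K$ is solvable and we interchange the factors. Apart from (a), three pairs remain.

For $(31{:}5,\Pa_2)$ in $\PSL_5(2)$ the orders force $H=A$ and $K=B$, which is row~9. For the flag stabilizer $B$ in $\PSL_3(8).6$ we have $|B:K|\le2$, which gives row~7 of Table~\ref{T1}. For $\{\PSL_2(7),\A_6\}$ in $\PSL_3(4)$, the order of $G/L$ divides $4$. So we would need a solvable subgroup of $\PSL_2(7)$ of order divisible by $14$, or one of $\A_6$ of order divisible by $15$. There is none.

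\textbf{Case 4: the other unitary groups, and $\Pa_1$ in $\POm_{2m}^-(q)$.} In $\PSU_3(q)$, the solvable group $\Pa_1$ is paired with $\PSL_2(7)$, $\A_7$ and $19{:}3$ for $q=3,5,8$ respectively. For $q=3,5$, the factor in the second group has order divisible by $28$ or $126$. So it contains $\PSL_2(7)$ or $\A_7$, giving rows 18 and~19. For $q=8$, the factor in $\Pa_1$ has index at most $2$ in it, giving row~8 of Table~\ref{T1}.

In $\PSU_4(3)$, the group $\PSL_3(4)$ is paired with $\Pa_1$, $\Pa_2$ and $\PSp_4(3)$, of indices $280$, $112$ and $126$. If $A\cap L=\PSL_3(4)$, then $H\cap L\le7{:}3$, so $|H|$ divides $168$, which is too small.

If $B\cap L=\PSL_3(4)$, then $3^4$ divides $|H\cap L|$. A solvable subgroup of $\PSp_4(3)$ of such an order has a nontrivial normal $3$-subgroup. So $H\cap L$ lies in $\Pa_1=3^{1+4}.2.\Sy_4$ or $\Pa_2=3^4{:}\A_6$, and hence in a group of row~20. Thus $7$ divides $|K\cap L|$. If $K\cap L$ were proper in $\PSL_3(4)$, it would lie in $\PSL_2(7)$, and $3^5\cdot5$ would divide $|H\cap L|$. This does not happen, so we have row~20.

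In every other case, $A$ is $\N_1$ in $\PSU_{k+1}(q)$ or has type $\GU_k(q)$ in $\POm_{2k}^-(q)$, with $k$ odd. Moreover $B$ has no section $\PSU_k(q)$. So $A=H(A\cap B)$ induces a nontrivial factorization of the almost simple quotient of $A$, with a solvable factor. For $k\ge5$ the only candidate on the list is $\PSU_9(2)$, which was excluded in Case~1.

For $k=3$, the prime $r_6$ divides $|H|$. By the first paragraph of this case, $q=8$ and $H\le513{:}18$. Then $|G:B|_2\le2$, so $B\cap L=\Pa_2$, and $|B:K|\le2$. This is row~21.

\textbf{Case 5: the other symplectic groups.} Let $B\cap L=\mathrm{Sz}(q)$, of index $q^2(q-1)(q+1)^2$. Here $f\ge3$ is odd and $A\cap L=\SL_2(q)\wr\Sy_2$. Since $q+1\nmid f$, both projections of $H\cap\SL_2(q)^2$ have order not prime to $q+1$. So both lie in $\D_{2(q+1)}$, and $|H|_2\le8<q^2$, a contradiction.

Let $L=\PSp_6(q)$ and $B\cap L=\PSp_2(q^3).3$, of index $q^6(q^4-1)(q^2-1)/3$. Lemma~\ref{hall}(b), with $r_4$, gives $q\mid12f$. So $q\in\{2,3,4,16\}$, and the certificate $(r_4,(q+1)^2)$ excludes $q=4,16$.

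If $q=3$, then $A=\Pa_1$, and the image of $H$ in $\PGSp_4(3)$ has order divisible by $2^6\cdot5$. So this image is $2^4{:}\F$. Then $|H|\le|G:B|$ and $K=B$, which is row~17.

In $\Sp_6(2)$ there remain this subgroup, of index $960$, and $\N_2$, of index $336$. Let $R$ be a Sylow subgroup of $H$ for the prime $5$ or $7$ respectively. If $\bfO_2(H)=1$, then $R$ centralizes the Fitting subgroup of $H$, by Lemma~\ref{hall}(a). So $R\trianglelefteq H$, and $|H|$ divides $120$ or $42$, which is too small. Hence $H$ lies in $\Pa_1=2^5{:}\Sy_6$ or in $\Pa_3$ respectively. But $\Sy_6$ has no solvable subgroup of order divisible by $15$, and $\Pa_3$ is not a partner of $\N_2$.

\textbf{Case 6: the other orthogonal groups.} Let $L=\Omega_8^+(2)$ and $B\cap L=\A_9$, of index $960$. No normalizer of a nontrivial $5$-subgroup has order divisible by $960$. As in Case~5, it follows that $\bfO_2(H\cap L)\ne1$, so $H\cap L\le2^6{:}\A_8$. A solvable subgroup of $\A_8$ containing a $5$-cycle lies in $(\F\times\Sy_3)\cap\A_8=15.4$. Hence $|B:K|\le8$ and $K\ge\A_9$. This is row~26.

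Finally we have $\Sy_9$, $\Sp_6(2)$ and $2^6{:}\A_7$ in $\Omega_7(3)$, and $\Omega_8^+(2)$ in $\POm_8^+(3)$. Their indices are $4\cdot3^5\cdot13$, $3^5\cdot13$, $3^7\cdot13$ and $3^7\cdot13$. An element of order $13$ centralizes every $2$-, $5$- or $7$-subgroup of $L$ that it normalizes. Indeed $2$, $5$, $7$ have orders $12$, $4$, $12$ modulo $13$, while the Sylow $2$-subgroups are nonabelian of order at most $2^{12}$, and the other two have order at most $25$ and $7$.

So a solvable subgroup of order divisible by $13$ either normalizes a subgroup of order $13$ or has a nontrivial normal $3$-subgroup. The normalizer has $3$-part $3$. Hence $H\cap L$ lies in $3^{3+3}{:}\PSL_3(3)$ or in $3^6{:}\PSL_4(3)$. The same alternative in the Levi factor gives $H\cap L\le3^{3+3}{:}13{:}3$ or $3^{3+6}{:}13{:}3$.

For $\Sy_9$ this is impossible, as $4\nmid|H|$. For $\Sp_6(2)$ we get $|B:K|\le18$, and so row~23. For $\Omega_8^+(2)$, the index $|B:K|$ is a $\{2,3\}$-number. Every maximal subgroup of $\Omega_8^+(2)$ has index divisible by $5$ or $7$, so we get row~28.

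For the monomial group $2^6{:}\A_7$, a Sylow $3$-subgroup of $H$ would have order $3^7$, contain $\bfO_3(\Pa_3)$, and be semiregular on the cosets of $B$. Take $\Pa_3$ to stabilize the span of $(1,1,1,0,0,0,0)$, $(0,1,-1,1,0,0,0)$ and $(0,0,0,0,1,1,1)$. The $3$-cycle on the last three coordinates lies in both $B$ and $\bfO_3(\Pa_3)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to treat parts (a) and (b) of Proposition~\ref{B}.

\subsection{Linear groups}

Let $L=\PSL_n(q)$ with $n\ge3$, and let $B\cap L=\Pa_1$. We apply Theorem~\ref{hup} to $H$. In the exceptional case, $L=\PSL_4(3)$ and $H\le2^4{:}\F$. Then $|B:K|$ divides $8$, so $K\cap L=\Pa_1$, which is row~6 of Table~\ref{T3}.

Otherwise $H\le\PGaL_1(q^n)$, and $|B:K|$ divides $nf$. If $K$ contains $M=q^{n-1}{:}\SL_{n-1}(q)$, we have row~1 of Table~\ref{T2}. For $(n,q)=(3,3)$ this is also row~4 of Table~\ref{T1}.

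Suppose that $K\not\ge M$. For $n\ge4$, every proper subgroup of $M$ has index greater than $nf$. So $n=3$, and $q\ge3$. As $q^2>3f$, the image of $K\cap L$ in $\PGL_2(q)$ does not contain $\PSL_2(q)$, and its index divides $3f$. By Dickson's list, $q\in\{3,4,8\}$ and the index equals $3f$. Thus $H=\PGaL_1(q^3)$, and we obtain rows 5--7 of Table~\ref{T1}.

\subsection{Stabilizers of nonsingular points}

Let $H$ be as in Proposition~\ref{points}(a), and apply Theorem~\ref{hup} to its action on $U$. In case (a) of that theorem, $H\cap L$ is bounded as in rows 2--9 of Table~\ref{T2}. In the other cases it is bounded as in rows 12--15, 24 or~27 of Table~\ref{T3}.

We must show that $K$ contains $S$, the last term of the derived series of $B$. Dividing the bound for $|H|$ by $|\Delta|$, we find that $|H\cap B|$, and hence $|B:K|$, divides $2mfq^a$ in the generic case. Here
\[
a=\begin{cases}
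(m-1)(m-2)/2&\text{for }\POm_{2m}^+(q),\\
m(m-1)/2&\text{for }\Omega_{2m+1}(q)\text{ and }\Sp_{2m}(q),\\
(m-1)^2&\text{for }\PSU_{2m}(q).
\end{cases}
\]
In rows 12--15, $|B:K|$ divides $48q/(q+1)$. In rows 24 and~27, it is a $\{2,3\}$-number.

\emph{The groups with $a=1$.} These are $\PSL_4(q)$, $\PSU_4(q)$ and $\PSp_4(q)$. In the first two, $6fq$ and $4fq$ are less than the minimal degrees of $\PSp_4(q)$ and $\PSU_3(q)$ respectively. In the third, $q\ge4$ and $S=\PSL_2(q^2)$. By Dickson's list, no proper subgroup of $S$ has index dividing $4fq$, or dividing $48q/(q+1)$ when $q=5,7,11,23$. So $K\ge S$.

\emph{The other groups.} Suppose that $K\not\ge S$. Then $B=(H\cap B)K$ induces a nontrivial factorization of the almost simple quotient of $B$, with a solvable factor. By Lemma~\ref{reduced} and Proposition~\ref{B}, applied to that quotient, $|B:K|$ is a multiple of the index of one of the maximal subgroups found there. There are three possibilities for $S$.

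If $S=\Omega_{2m}^-(q)$ with $m\ge4$, or $S=\SU_{2m-1}(q)$ with $m\ge3$, there is no such subgroup.

If $S=\Omega_{2m-1}(q)$ with $m\ge4$, the index is divisible by $(q^{m-1}-1)/d$, or it is $36$ for $\Sp_6(2)$, or $1080$ or $3159$ for $\Omega_7(3)$. In each case its $p'$-part does not divide $2mf$. For $\Omega_7(3)$ it is not a power of $2$ either, which settles row~27.

If $S=\Omega_6^-(q)$, then $|B:K|$ divides $6fq^3$. For $q=2$, none of the maximal indices $27$, $36$, $40$, $45$ of $\PSU_4(2)$ divides $48$. For $q>2$, the index of $\N_1$ is divisible by $r_4$, and that of $\Pa_2$ in $\PSU_4(8)$ by $19$. Only $\PSL_3(4)$ in $\PSU_4(3)$ remains, of index $162=6fq^3$. In that case $K\cap S$ has index $162$ in $S$, so $B=SK$ preserves its conjugacy class. But $B\cap L=2.\PSU_4(3){:}2_2$ fuses the two classes of $\PSL_3(4)$ \cite{Atlas}.

Hence $K\ge S$ in all cases.

\subsection{Completion of the proof}

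Section~4 covers the non-classical socles, and also $\PSL_4(2)\cong\A_8$. The classical socles are covered by Lemmas~\ref{l2} and~\ref{u42}, Proposition~\ref{B} and the two subsections above. Section~\ref{ex} proves the converse. \qed

\begin{thebibliography}{99}\small
\bibitem{AI} S. Abe and N. Iiyori, A generalization of prime graphs of finite groups, \emph{Hokkaido Math. J.} 29 (2000).
\bibitem{BL} T. C. Burness and C. H. Li, On solvable factors of almost simple groups, \emph{Adv. Math.} 377 (2021), 107499.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.
\bibitem{FLLWXZ} T. Feng, C. H. Li, C. Li, L. Wang, B. Xia and H. Zou, A complete classification of solvable factors of almost simple groups, arXiv:2407.12416.
\bibitem{GGS} N. Gill, M. Giudici and P. Spiga, A generalization of Szep's conjecture for almost simple groups, arXiv:2208.08763.
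\bibitem{Giu} M. Giudici, Factorisations of sporadic simple groups, \emph{J. Algebra} 304 (2006).
\bibitem{GGP} M. Giudici, S. P. Glasby and C. E. Praeger, Subgroups of classical groups that are transitive on subspaces, arXiv:2012.07213.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.
\bibitem{GLWX} R. M. Guralnick, C. H. Li, L. Wang and B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.
\bibitem{HKMP} P. Hauck, L. S. Kazarin, A. Mart\'inez-Pastor and M. D. P\'erez-Ramos, Thompson-like characterization of solubility for products of finite groups, arXiv:1908.03347.
\bibitem{HLS} C. Hering, M. W. Liebeck and J. Saxl, The factorizations of the finite exceptional groups of Lie type, \emph{J. Algebra} 106 (1987).
\bibitem{Hup} B. Huppert, Zweifach transitive, aufl\"osbare Permutationsgruppen, \emph{Math. Z.} 68 (1957).
\bibitem{Kan} W. M. Kantor, $k$-homogeneous groups, \emph{Math. Z.} 124 (1972).
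\bibitem{Kaz} L. S. Kazarin, Groups which are the product of two solvable subgroups, \emph{Comm. Algebra} 14 (1986).
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge, 1990.
\bibitem{LX} C. H. Li and B. Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, \emph{Mem. Amer. Math. Soc.} 279 (2022), no.~1375; arXiv:1408.0350.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.
\bibitem{LPS96} M. W. Liebeck, C. E. Praeger and J. Saxl, On factorizations of almost simple groups, \emph{J. Algebra} 185 (1996).
\bibitem{LPS10} M. W. Liebeck, C. E. Praeger and J. Saxl, Regular subgroups of primitive permutation groups, \emph{Mem. Amer. Math. Soc.} 203 (2010), no.~952.
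\bibitem{MW} O. Manz and T. R. Wolf, \emph{Representations of Solvable Groups}, Cambridge, 1993.
\end{thebibliography}
\end{document}
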